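\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}

\begin{document}

\title{On the exact complexity of closed Seifert fibre spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a lower bound for the complexity of closed Seifert fibre spaces, orientable or not, in terms of the base surface and of the complexities of the lens spaces associated with the exceptional fibres. It holds for all but finitely many topological types of base, with no restriction on the orders of the fibres. For these bases it reduces the conjecture of Cattabriga, Matveev, Mulazzani and Nasybullov, and the Martelli--Petronio formula for small Euler number, to Matveev's conjecture on lens spaces. Combined with the known cases of the latter, it gives exact values for spaces with arbitrarily many exceptional fibres of unbounded orders.
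\end{abstract}

\section{Introduction and preliminaries}

The complexity $c(M)$ of a compact 3-manifold is the least number of true vertices of an almost simple spine of $M$ (see \cite{M1,M2}). For closed aspherical manifolds it is also the least number of tetrahedra in a triangulation. Explicit spines give upper bounds for large classes of manifolds. These are often believed to be sharp, but they have rarely been proved to be so.

Let $M$ be a closed Seifert fibre space in the sense of \cite{Sc}. Suppose that its base orbifold $B$ has genus $g$, $t$ reflector circles and $r$ cone points, the latter corresponding to exceptional fibres of types $(p_j,q_j)$ with $0<q_j<p_j$. Put $\chi=2-2g$ if the underlying surface is orientable and $\chi=2-g$ otherwise. Let $S(p,q)$ be the sum of the partial quotients of $p/q$. For $M$ non-orientable, irreducible and $\mathbb P^2$-irreducible, Cattabriga, Matveev, Mulazzani and Nasybullov \cite{CMMN} proved that
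\begin{equation}\label{upper}
c(M)\le 6(1-\chi)+6t+\sum_{j=1}^r\bigl(S(p_j,q_j)+1\bigr),
\end{equation}
and conjectured that equality holds. For $M$ orientable with hyperbolic base, Martelli and Petronio \cite{MP2} proved the same bound with the extra term $\max\{b-1+\chi,0\}$, where $b\ge -r/2$ is the integer in the normalized Seifert invariants. They conjectured that it is sharp outside some families with three exceptional fibres. The model for both statements is Matveev's conjecture that
\begin{equation}\label{lens}
c(L(p,q))=S(p,q)-3\qquad(p\ge3),
\end{equation}
where the inequality $\le$ is known \cite{M2}.

Beyond the censuses, exact values have been published for some families of lens spaces and of other Seifert fibre spaces with few exceptional fibres \cite{JRT,JRT2,JRST,HS}. The complexity is known up to a multiplicative constant for elliptic manifolds \cite{LP}, and so is the least number of tetrahedra for Seifert fibre spaces with boundary \cite{J}. In this paper we obtain a lower bound that loses neither a multiplicative nor an additive constant. Set
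$$w(2,1)=3,\qquad w(p,q)=c(L(p,q))+4\quad(p\ge3),$$
$$u(M)=6(t-\chi)+\sum_{j=1}^r w(p_j,q_j).$$

\begin{teo}\label{main}
Let $M$ be a closed Seifert fibre space, orientable or not, with $g+t+r\ge55$. Then
$$c(M)\ge u(M)+6=6(1-\chi)+6t+\sum_{j=1}^r w(p_j,q_j).$$
\end{teo}

Formula (\ref{lens}) says precisely that $w(p,q)=S(p,q)+1$. This gives the following result.

\begin{cor}\label{exact}
Let $g+t+r\ge55$, and suppose that $M$ is non-orientable, or orientable with $b\le1-\chi$. If $(\ref{lens})$ holds for each $L(p_j,q_j)$ with $p_j\ge3$, then equality holds in $(\ref{upper})$.
\end{cor}

Every $\mathbb H^2\times\mathbb R$ manifold satisfies one of the two alternatives. The hypothesis on the fibres is known to hold for any mixture of fibres of order at most $14$ and of types $(2k,1)$, $(3k,1)$ and $(4k,2k-1)$; see Remark~\ref{known}. For smaller bases we have two further results.

\begin{teo}\label{fibre}
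Let $M$ be a closed Seifert fibre space with hyperbolic base. A one-vertex triangulation of $M$ having an edge isotopic to a regular fibre has at least $u(M)+6$ tetrahedra.
\end{teo}

\begin{teo}\label{all}
Every closed non-orientable irreducible and $\mathbb P^2$-irreducible Seifert fibre space satisfies $c(M)\ge u(M)$.
\end{teo}

The three theorems are unconditional, but they do not settle the conjecture of \cite{CMMN} in full. We do not prove (\ref{lens}), and for $g+t+r<55$ a gap of $6$ remains. Nor do we detect the extra term in the orientable case.

The paper is organized as follows. In Section~\ref{cut} we cut a triangulation along normal vertical tori and Klein bottles lying over very long curves, and so divide $M$ into blocks. In Section~\ref{count} we show that each ideal triangle of the base accounts for three tetrahedra and each exceptional fibre for $w(p,q)-3$ more. Drilling out an edge that is a fibre creates two more triangles, which gives Theorem~\ref{fibre}. Triangulations without such an edge do exist \cite{KSS}, and we finish by showing that they waste a number of tetrahedra that grows linearly with the base. Cutting spines along normal surfaces is an idea of Matveev \cite{M1}. Setting aside the region between parallel normal discs follows Lackenby \cite{L}, and was applied to exceptional fibres by Jackson \cite{J}.

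\medskip

We close the section with the standard facts that will be used.
\begin{itemize}
\item A closed aspherical 3-manifold $M$ has a one-vertex triangulation with $c(M)$ tetrahedra \cite{M1,MP}.
\item Complexity is additive under connected sum and vanishes on balls and solid tori \cite{M1}. Hence it is unchanged by removing balls or an unknotted solid torus.
\item A two-sided incompressible closed surface in an irreducible manifold can be isotoped to normal form without creating new intersections with edges \cite{M2}.
\item A punctured surface, orientable or not, with Euler characteristic at most $-2$ carries a pseudo-Anosov homeomorphism \cite{T,P}.
\end{itemize}
Finally, we put $N=r+2t-2\chi$, so that
\begin{equation}\label{uN}
u(M)=3N+\sum_{j=1}^r\bigl(w(p_j,q_j)-3\bigr).
\end{equation}

\section{Triangulations and vertical surfaces}\label{cut}

Throughout this section $B$ is hyperbolic and $\mathcal T$ is a one-vertex triangulation of $M$ with $n$ tetrahedra. We work in one of two settings.
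\begin{itemize}
\item In the \emph{closed setting}, $H$ is a small ball about the vertex, $M'=M$ and $B'=B$.
\item In the \emph{drilled setting}, an edge of $\mathcal T$ is a regular fibre, and $H$ is the union of the ball with a thin tube about this edge. Here $M'=M\setminus\operatorname{int}H$, and its base $B'$ is $B$ with a \emph{hole}.
\end{itemize}
Let $f$ be the class of a regular fibre. Then $\Gamma=\pi_1(M')/\langle f\rangle$ is the orbifold group of $B'$. Let $\widehat M$ be the cover of $M'$ with fundamental group $\langle f\rangle$. An essential closed curve in $\widehat M$ represents a non-zero power of $f$, so it is also essential in $M$.

\subsection{Walls and chains}

Let $F\subset M'$ be the preimage of a family of disjoint essential two-sided curves in $B'$, possibly empty. We make $F$ normal by an isotopy of $M'$, and move the fibration with it. In the drilled setting $F$ stays disjoint from the drilled edge. A \emph{wall} is a component of the preimage of $F\cup\partial H$ in $\widehat M$. Walls are open annuli, except for the spheres about the vertices in the closed setting.

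The surface $F\cup\partial H$ cuts the tetrahedra, outside $H$, into \emph{cells}; in describing them we disregard the thin tube. A cell is \emph{parallel} if it lies between two normal discs of the same type, and \emph{central} otherwise. A tetrahedron without quadrilaterals has one central cell, bounded by four normal triangles. A tetrahedron with quadrilaterals has two, called \emph{prisms}, each bounded by two triangles and one quadrilateral. Each face of $\mathcal T$ meets the central cells in one hexagon. The three normal arcs in the boundary of a hexagon are its \emph{sides}.

Place a normal disc in each parallel cell, a tripod times an interval in each prism, and a cone over $K_4$ in each other central cell. These pieces form a simple polyhedron $Q$, whose complement is the union of $H$ and a collar of $F\cup\partial H$. (In the drilled setting the tube pierces one face of $Q$.) The singular set of $Q$ crosses each hexagon once, and the true vertices of $Q$ correspond to the tetrahedra without quadrilaterals. We use the same names for the lifts of all these objects to $\widehat M$.

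A \emph{passage} $\pi$ in a tetrahedron $x_1x_2x_3x_4$ is a pair of faces, say $x_1x_3x_4$ and $x_2x_3x_4$, whose hexagons lie in the same central cell. It matches the sides of the two hexagons. The sides cutting off $x_3$ lie on one normal triangle, and so do those cutting off $x_4$; we call these sides \emph{steady}. The third side cuts off $x_1$ in one face and $x_2$ in the other, and we say that it \emph{changes} along the edge $x_1x_2$. The other two faces also form a passage, the \emph{partner} $\pi^*$ of $\pi$. A prism carries exactly one passage, with which we identify it. Its changing side lies on the quadrilateral.

The \emph{stack} of a side in $\widehat M$ is the ordered list of walls met on going, within the face, from that side to the vertex it cuts off. The following property is immediate.
\begin{itemize}
\item[(S)] A steady side keeps its stack. At a change in a tetrahedron with $q\ge0$ quadrilaterals, the stacks before and after begin with the same $q$ walls, and continue with the stacks of the two steady sides of the partner.
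\end{itemize}

A \emph{chain} is a closed path of passages in $\widehat M$, together with a choice of side in each hexagon that is respected by the matchings. It is \emph{essential} if the underlying path is. A chain that changes only at prisms traces a closed curve on a single wall. We call such a chain \emph{simple} if it has at most $6n$ passages and its curve projects to a simple closed curve in $M$.

A prism is \emph{idle} if there is a simple closed curve $\lambda\subset Q$ with the following properties. It lifts to a closed curve in $\widehat M$ and visits at most $6n$ cells. It meets the singular set only once, in the given prism, where it crosses between the two sheets adjacent to the quadrilateral. Its push-off towards the quadrilateral closes up. The two steady sides of an idle prism lie on the same wall.

\begin{lem}\label{chains}
Let $C$ be an essential chain.
\begin{itemize}
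\item[\textup{(a)}] $C$ changes at least once. If it changes only at $\pi$, and only once, the steady sides of $\pi^*$ lie on the same wall.
\item[\textup{(b)}] Suppose that $C$ is simple, and either has a single change $\pi$, or has two changes of which $\pi$ has strictly fewer quadrilaterals. Then $\pi^*$ is idle.
\item[\textup{(c)}] Suppose that $C$ is simple with a single change $\pi$, and that its projection to $M$ does not pass through $\pi^*$. Then the edge along which $C$ changes is isotopic to a regular fibre.
\end{itemize}
\end{lem}

\begin{proof}
(a) Pushing each side to the vertex it cuts off gives a homotopy in $M$ from $C$ to the edge path formed by its changes. So there is a change. If there is only one, the stacks before and after it are equal, and (S) applies.

(b) Let $q$ be the number of quadrilaterals at $\pi$. Follow $C$ between the $q$-th and the $(q+1)$-th wall of its stack. At each passage other than $\pi$ this runs through a parallel cell, and at $\pi$ it runs through $\pi^*$. The resulting parallel copy of the curve of $C$ is the required $\lambda$.

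(c) The curve of $C$ is a simple closed curve on $F$ representing a non-zero power of $f$, so it is isotopic to a regular fibre. Cone each of its steady arcs to the vertex that it cuts off, and join its changing arc to the edge $x_1x_2$ by a strip. The cones are taken over disjoint arcs, so they meet only along shared segments and at the vertex, where they form a single fan. The strip could meet the interior of a cone only if that cone started from a steady side of $\pi^*$, which is excluded. So we obtain an embedded annulus between the curve and the edge.
\end{proof}

\subsection{Blocks}

A \emph{pattern} is a family of disjoint essential two-sided curves in $B'$, none parallel to the hole or to a reflector circle, with some of the complementary components declared \emph{small}. Every cone point must lie in a small component. A small component contains no reflector circle and is of one of the following types, of which only the second contains the hole:
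\begin{enumerate}
\item a disc with two cone points;
\item a disc with one cone point and the hole;
\item an annulus with one cone point;
\item a pair of pants.
\end{enumerate}
From now on $F$ lies over a pattern. Distances between cells are measured by adjacency across faces of $\mathcal T$.

\begin{lem}\label{seams}
Suppose that $B'$ minus its cone points has Euler characteristic at most $-2$. After moving the pattern by a homeomorphism of $B'$, the following holds for each small component $Y$, other than a disc with two cone points of order two.

Over $Y$ there are disjoint vertical annuli with boundary in $F$. Each is the interval bundle over a curve in a face of $Q$, and avoids the cells within distance $6n$ of a central cell. They project to pairwise non-parallel essential arcs, which cut $Y$ into discs, each containing at most one cone point or else the hole.
\end{lem}

\begin{proof}
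For any normal $F$, take the union of the cells within distance $6n$ of a central cell or of $H$, adding $H$ itself in the closed setting. Let $U$ be a regular neighbourhood of this union in $M'$ cut along $F$. The number of cells involved is bounded in terms of $n$. Hence the image in $\Gamma$ of the fundamental group of a component of $U$ is generated by loops crossing a bounded number of tetrahedra. It therefore belongs to a finite list of conjugacy classes of subgroups, independent of $F$.

Call a subgroup of $\Gamma$ \emph{negligible} if it is finite or conjugate into the group of the hole. A non-negligible subgroup of the group of a small component contains an element whose closed geodesic is neither the hole nor a reflector circle. Fix such a geodesic for each subgroup in the list that has one. Take a pseudo-Anosov homeomorphism of $B'$ minus its cone points, fixing each cone point and each boundary circle. Under iteration, the curves of the pattern approach a lamination whose complementary regions are crowns and ideal polygons with at most one cone point. So a high iterate makes each of them cross all the chosen geodesics essentially. Move the pattern by this iterate, and let $X$ be the part of $M'$ over $Y$. Now every component of $U$ in $X$ has negligible image.

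The closure of $X\setminus U$ is an interval bundle over subsurfaces of faces of $Q$, with horizontal boundary in $F$. Its frontier consists of annuli, since loops with negligible image in $X$ preserve orientation. The boundary curves of these annuli lie in $F$ and have negligible image, so they are trivial curves or fibres. The annuli bounded by fibres are incompressible, and we may take them to be vertical.

Cut $X$ along the vertical annuli and let $X'$ be one of the pieces. It is $\pi_1$-injective in $X$. It is made of components of $U$ and of the interval bundle, glued along null-homotopic annuli. So $\pi_1(X')$ is the free product of the images of these components and of a free group. But $\pi_1(X')$ is torsion-free and has the normal subgroup $\langle f\rangle$. Hence it is infinite cyclic, or it is the image of a single component.

In the first case its image in $\Gamma$ is finite, and for a component of $U$ it is negligible. Suppose that it comes from a component of the interval bundle and has infinite image in $\Gamma$. Each component of the horizontal boundary of that bundle is bounded by fibres and trivial curves, so it is a whole component of $\partial X$ minus discs. The base of $X'$ is then an annulus, or a disc with two cone points of order two, bounded by whole components of $\partial Y$. So it equals $Y$, which is excluded.

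Thus every $X'$ has negligible image, and its base is a disc with at most one cone point, or a disc with the hole. Keep one annulus for each class of essential arcs and discard the others.
\end{proof}

Fix a pattern as in Lemma~\ref{seams} and call these annuli \emph{seams}. A \emph{block} is a component of $M'$ cut along $F$ and the seams. It is \emph{exceptional} if it contains an isolated exceptional fibre, and \emph{regular} otherwise. We write $\widehat R$ for a lift of a block $R$ to $\widehat M$. Since the arcs are essential, each wall meets $\widehat R$ in a connected set. Also, the curve $\lambda$ of an idle prism stays in the block of that prism.

\begin{lem}\label{wing}
Suppose that $\widehat R$ fibres over a polygon with at least three sides, whose corners are the seams, and let $W,W'$ be consecutive walls. Then some face of $Q$ lying between $W$ and $W'$ has an essential boundary circle on the singular set in $\widehat R$. The circle can be chosen so that its singular component contains a true vertex, or else has its three sides on distinct walls. Its sides form two simple essential chains, one on $W$ and one on $W'$.
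\end{lem}

\begin{proof}
A face between $W$ and $W'$ is parallel to a subsurface of the annulus $W\cap\widehat R$. If it has one essential boundary circle, it has a second. The seam at the far end of this annulus joins $W$ to a wall other than $W'$, so it does not meet such a face. Applying this to the face that meets the seam between $W$ and $W'$, we find a circle as required.

Each such circle, pushed into its face, gives a vertical annulus from $W$ to $W'$. These annuli are disjoint and linearly ordered. Choose the one farthest from the seam. Its face lies on the near side, since otherwise that face would provide a farther one. If its singular component were a circle with two sides on the same wall, a second sheet along it would lie between $W$ and $W'$, and would again give a farther annulus.

The stabilizer of $\widehat R$ acts on the polygon by rotations, so the circle projects injectively to $M$. It crosses each hexagon at most three times. Both of its sides are steady at true vertices. Hence the two chains are simple.
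\end{proof}

We call such a circle a \emph{wing circle}.

\section{Complexity of closed Seifert fibre spaces}\label{count}

\subsection{Counting tetrahedra}

\textbf{Regular blocks.} Let $R$ be a regular block with base $Y$, and put
$$a(Y)=-2\chi(Y)+\#\{\text{seams in }\partial Y\}\ge0 .$$
Here $\chi(Y)$ is the Euler characteristic of the underlying surface. If $a(Y)>0$, give $Y$ a hyperbolic structure in which the seams are ideal vertices and the rest of the boundary, including reflector circles, is geodesic. Choose a finite geodesic lamination that cuts $Y$ into $a(Y)$ ideal triangles.

The annular walls of $\widehat R$ correspond to the boundary geodesics of the orbifold universal cover $\widetilde Y$. To each spherical wall assign, equivariantly, a point on a leaf. The complement of an open triangle $m\subset\widetilde Y$ has three components, so $m$ colours the walls of $\widehat R$ with three colours. A passage in $\widehat R$ is a \emph{step} of $m$ if its hexagons have sides of all three colours. In particular the steady sides of a step lie on distinct walls, so an idle prism is not a step.

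A hexagon has three colours for at most one triangle. Indeed, given two triangles, two of the complementary components of the first lie in a single complementary component of the second. Moreover, for each $m$ a central cell has either no three-coloured hexagon or exactly two. It follows that a tetrahedron contains at most two steps, and that if it contains two they are partners. Triangles have trivial stabilizers, so the steps of $m$ project to distinct passages of $M$.

\begin{lem}\label{sperner}
The steps of each triangle $m$ form finitely many closed loops, and at least one of them is essential.
\end{lem}

\begin{proof}
Colour each component of $\widehat R\setminus Q$ like the wall adjacent to it. The three colours meet exactly along the 1-manifold formed by the steps of $m$. Each colour projects into a bounded neighbourhood of the corresponding component of $\widetilde Y\setminus m$. These three neighbourhoods have bounded intersection, so the 1-manifold is compact.

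Take a horizontal disc in $\widehat R$ lying over a large ball of $\widetilde Y$ about $m$. Choose a point of its boundary over each of the three components, on a wall or far from the other two. These points divide the boundary into three arcs, each of which misses one colour. By Sperner's lemma the disc meets the 1-manifold an odd number of times. So some loop represents an odd power of $f$.
\end{proof}

Choose one essential loop for each triangle, equivariantly. Its sides of each colour form an essential chain, which we call a \emph{slot}. Each step of the loop is a change of exactly one of its three slots. The loop crosses each hexagon of $M$ at most once, so a slot that changes only at prisms is simple.

Let $a$ be the total number of triangles in the bases of the regular blocks. The quantity $-2\chi(Y)+\#\{\text{seams}\}$ is additive under our cuts. An exceptional block with one cone point has one seam if it comes from a small component of type 1 or 2, and at most two if it comes from type 3. Therefore, when there is no component of type 3,
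\begin{equation}\label{area}
a=N\ \text{ in the closed setting},\qquad a=N+2\ \text{ in the drilled setting}.
\end{equation}
Each component of type 3 lowers $a$ by at most one.

\medskip

\textbf{Exceptional blocks.} Let $R$ be an exceptional block whose fibre has type $(p,q)$ with $p\ge3$. It is a solid torus, and $\widehat R$ satisfies the hypothesis of Lemma~\ref{wing}. Choose a wing circle as in that lemma, and let $G_R$ be the component of the singular set of $Q$ in $M$ that contains its projection.

\begin{lem}\label{lenslem}
The block $R$ contains at least $c(L(p,q))$ true vertices. If $G_R$ passes through an idle prism, then $R$ contains at least $c(L(p,q))+1$.
\end{lem}

\begin{proof}
Fill $R$ with a solid torus whose meridian is the regular fibre. The result $L$ is homeomorphic to $L(p,q)$. The boundary of $Q\cap R$ consists of the cores of the seams, which we cap with meridian discs. This gives a simple polyhedron $Q_L\subset L$ whose complement is a union of open balls, and the first claim follows.

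If $G_R$ passes through an idle prism, it contains a true vertex by Lemma~\ref{wing}. The curve $\lambda$ of the prism lies in $Q_L$. Its push-off towards the quadrilateral lies in the boundary of a complementary ball, so $\lambda$ is unknotted. Its push-off to the other side is therefore an unknot. This unknot meets $Q_L$ once, in the third sheet of the prism, and elsewhere it is a boundary-parallel arc in a complementary ball.

Puncturing $Q_L$ at that point gives a spine of $L$ minus an unknotted solid torus and possibly some balls. This manifold has complexity $c(L)$. The punctured face has a true vertex of $G_R$ on its boundary, and collapsing the face destroys that vertex.
\end{proof}

Now divide each tetrahedron into two \emph{halves}. If it has quadrilaterals, these are its two prisms. Otherwise they are two partner passages, chosen so as to include all its steps. We declare certain halves to be \emph{used}.
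\begin{itemize}
\item[(U1)] Each slot uses two of its changes. If it has only one, it uses that change and its partner.
\item[(U2)] Let $R$ be an exceptional block of type $(p,q)$ with $p\ge3$. If $G_R$ passes through an idle prism, $R$ uses both halves of $c(L(p,q))+1$ of its true vertices. Otherwise it uses both halves of $c(L(p,q))$ of its true vertices, and two prisms of $G_R$. If $G_R$ has only one prism, $R$ uses that prism and its partner.
\end{itemize}

\begin{prop}\label{halves}
These choices can be made, and no half is used twice. Hence, if $\sigma\ge0$ is the number of unused halves,
\begin{equation}\label{total}
2n=6a+2\sum_{j=1}^r\bigl(w(p_j,q_j)-3\bigr)+\sigma .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{chains}(a) every slot has a change, and the partner of a single change is not a step. If that change is at a prism, its partner is idle by Lemma~\ref{chains}(b).

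The two chains of the wing circle of $R$ both change, and only at prisms, so $G_R$ has a prism. A prism accounts for at most two of these changes, one for each sheet adjacent to its quadrilateral. So if $G_R$ has only one prism, each chain changes exactly once, and the partner of that prism is idle. The true vertices exist by Lemma~\ref{lenslem}.

The steps, and the prisms and true vertices chosen in exceptional blocks, are all distinct, and none of them is an idle prism. Every other used half is the partner of one of them. It is either an idle prism, or a passage that is not a step at a true vertex of a regular block. So no half is used twice.
\end{proof}

\subsection{The case with a fibre edge}

\begin{proof}[Proof of Theorem~\ref{fibre}]
Isotope the fibration so that the edge is a regular fibre, and work in the drilled setting. Since $B$ is hyperbolic, the hypothesis of Lemma~\ref{seams} holds. Enclose the cone points in pairs in discs of type 1. If $r$ is odd, enclose the last one together with the hole in a disc of type 2. Then $a=N+2$ by (\ref{area}), and (\ref{total}) and (\ref{uN}) give $n\ge u(M)+6$.
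\end{proof}

The same count, without drilling, handles all non-orientable spaces.

\begin{proof}[Proof of Theorem~\ref{all}]
If $B$ is Euclidean then $u(M)=0$, so assume that it is hyperbolic. Let $\widetilde M$ be the orientation double cover. Each isolated exceptional fibre of $M$ lifts to two fibres with the same lens space, and the Euler characteristic of the underlying surface doubles. So $u(\widetilde M)=2u(M)$, and the hypothesis of Lemma~\ref{seams} holds for $\widetilde M$.

Take a minimal triangulation of $\widetilde M$ in the closed setting, and enclose the cone points in pairs in discs of type 1. Then (\ref{area}) and (\ref{total}) give $c(\widetilde M)\ge2u(M)$. Since triangulations lift, $c(\widetilde M)\le2c(M)$.
\end{proof}

\subsection{The case without fibre edges}

In this subsection $g+t+r\ge55$, so that
$$N-t=r+t-2\chi\ge g+t+r-4\ge51 .$$
We assume that no edge of $\mathcal T$ is isotopic to a regular fibre, and we work in the closed setting.

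Choose a pattern that cuts $B$ into discs of type 1, at most one annulus of type 3, M\"obius bands and $\lfloor N/2\rfloor$ pairs of pants, with the reflector circles lying in $\lceil t/2\rceil$ of the pants. Declare the other pants small, and apply Lemma~\ref{seams}. Then $a\ge N-1$.

The seams cut each small pair of pants into two triangles or into one quadrilateral, and the lamination divides the latter into two triangles. Call the triangles obtained in this way \emph{ears}. There are at least $N-t-2$ of them. Each ear has two consecutive walls $W,W'$ among its sides, and we fix a wing circle between them. No other triangle of the block gives $W$ and $W'$ different colours.

By Lemma~\ref{chains}(c), no slot has a single change at a prism, since the partner of such a change is not a step. For the same reason no $G_R$ has only one prism. Thus every used prism is either a step used by its slot, or one of the two prisms used by some $G_R$. In particular, idle prisms are unused.

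Call a slot \emph{double} if it has exactly two changes, both at prisms.

\begin{lem}\label{tight}
Let $A$ be a double slot with changes $\pi_1,\pi_2$, and suppose that $\pi_1^*$ and $\pi_2^*$ are used. Then they are the two changes used by one slot, or the two prisms used by one $G_R$.

Call $A$ \emph{tight} if, in addition, that slot has no other change, or that $G_R$ has no other prism. If $A$ is tight, then:
\begin{itemize}
\item[\textup{(i)}] each change of $A$ alters the stack of $A$;
\item[\textup{(ii)}] each of the other two slots of the loop has the same stack at $\pi_1$ as at $\pi_2$, and $\pi_1,\pi_2$ are not consecutive steps of the loop.
\end{itemize}
\end{lem}

\begin{proof}
Neither partner is idle. By Lemma~\ref{chains}(b), the tetrahedra of $\pi_1$ and $\pi_2$ therefore have the same number $q$ of quadrilaterals. Following $A$ between the $q$-th and $(q+1)$-th walls of its stack gives two arcs of $Q$ that join $\pi_1^*$ to $\pi_2^*$ in $\widehat M$ and avoid the seams. So the two partners lie in the same lifted block $\widehat R$. By (S), their changing sides lie on the same wall $V$, and their steady sides lie on the same pair of walls $V',V''$. If $R$ is regular they are steps of the same triangle, and changes of the same slot. If $R$ is exceptional they are the two prisms used by $G_R$.

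Now let $A$ be tight. We claim that $V'\ne V''$, and that some essential chain $C$ changes only at $\pi_1^*$ and $\pi_2^*$. If $R$ is regular, this is clear: take the slot for $C$.

Let $R$ be exceptional, with wing circle between consecutive walls $W_0$ and $W_1$. Each of the two chains of this circle changes at a translate of $\pi_1^*$ or $\pi_2^*$ under the rotation group of $\widehat R$. So there are rotations $\rho_0,\rho_1$ with
$$\rho_0V=W_0,\quad W_1\in\{\rho_0V',\rho_0V''\},\qquad \rho_1V=W_1,\quad W_0\in\{\rho_1V',\rho_1V''\}.$$
If $V'=V''$, then $\rho_1\rho_0^{-1}$ exchanges two consecutive sides of a polygon with at least three sides, which is impossible. For $C$ take the translate by $\rho_0^{-1}$ of the chain on $W_0$. It lies on $V$, and no other translate of $\pi_i^*$ in $\widehat R$ has its changing side on $V$. This proves the claim, and (i) follows from (S).

Let $\beta_i$ and $\gamma_i$ be the stacks of the other two slots at $\pi_i$. They begin with walls of different colours. By (S), the change at $\pi_i^*$ joins two stacks, consisting of $q$ walls followed by $\beta_i$ and by $\gamma_i$ respectively. Form the graph whose vertices are these stacks and whose two edges are the two changes. It maps to the 1-skeleton of $\widehat M$, and the edge path of $C$ is the image of a closed walk in it.

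Since $C$ is essential, the graph is not a forest. Hence $\beta_1=\beta_2$ and $\gamma_1=\gamma_2$. If $\pi_1$ and $\pi_2$ were consecutive, their partners would change along the same edge of the face that they share. The walk would then be null-homotopic in $\widehat M$, a contradiction.
\end{proof}

\begin{lem}\label{waste}
For each ear, at least one of the following holds:
\begin{itemize}
\item[\textup{(a)}] a prism on its wing circle, or a step of its loop, is unused;
\item[\textup{(b)}] the partner of a step of its loop is unused;
\item[\textup{(c)}] its loop has a double slot that is not tight, although both partners of its changes are used.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that none of these holds. Let $A_1,A_2$ be the slots with the colours of $W,W'$, and let $A_3$ be the third. Each slot has at most two changes, and every double slot is tight.

Every prism on the wing circle is used, so it is a step. It has sides on $W$ and $W'$, so it is a step of the loop of the ear. Suppose that one of the two chains of the wing circle had a single change. The partner of that change would not be a step, so it would not lie on the circle, and Lemma~\ref{chains}(c) would give a fibre edge. Hence each of the two chains changes at least twice. These changes occur at distinct prisms, because a step has only one sheet between $W$ and $W'$. Therefore $A_1$ and $A_2$ are double.

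By Lemma~\ref{tight}(ii) for $A_1$ and (i) for $A_2$, the changes of $A_1$ and $A_2$ do not alternate around the loop. By (ii), the two changes of $A_1$ are not consecutive, and neither are those of $A_2$. So $A_3$ has exactly two changes, one inside each pair. By (ii) again, neither of them alters the stack of $A_3$.

By (S), their partners are not steps. If one of these changes is at a true vertex, its partner is unused, and (b) holds. Otherwise $A_3$ is double, hence tight, and this contradicts (i).
\end{proof}

\begin{prop}\label{nofibre}
If $g+t+r\ge55$, a one-vertex triangulation of $M$ with no edge isotopic to a regular fibre has at least
$$u(M)-3+\frac{N-t-2}{6}$$
tetrahedra.
\end{prop}

\begin{proof}
Charge each ear to an unused half provided by Lemma~\ref{waste}. In case (c), this is a further change of the slot, or a further prism of the component $G_R$, that uses the two partners.

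A given half is charged at most once in each of the three ways. In case (a), its sides have the colours of both $W$ and $W'$ for the ear concerned. For the two ears of a quadrilateral this would require four sides, so it determines the ear. In case (b), its partner determines the ear. In case (c), it determines the slot or component $G_R$, whose two used prisms determine the double slot.

Hence $3\sigma\ge N-t-2$. Since $a\ge N-1$, the result follows from (\ref{total}) and (\ref{uN}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a one-vertex triangulation with $c(M)$ tetrahedra. If it has an edge isotopic to a regular fibre, apply Theorem~\ref{fibre}. Otherwise Proposition~\ref{nofibre} and $N-t\ge51$ give
$$c(M)\ge u(M)-3+\frac{49}{6}>u(M)+5 .\qedhere$$
\end{proof}

Corollary~\ref{exact} follows on comparing this with the upper bounds of \cite{CMMN} and \cite{MP2}.

\begin{oss}\label{known}
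Formula (\ref{lens}) holds for every lens space of complexity at most $10$ \cite{MP2,Ma}. It therefore holds whenever $S(p,q)\le14$, and in particular whenever $p\le14$. For $k\ge2$ it also holds for $L(2k,1)$ \cite{JRT}, for $L(4k,2k-1)$ \cite{JRT2} and for $L(3k,1)$ \cite{HS}. Its validity is unaffected by replacing $q$ with $\pm q^{\pm1}$ modulo $p$. Corollary~\ref{exact} is unconditional for any combination of such fibres, and each further case of (\ref{lens}) enlarges it.
\end{oss}

\begin{oss}
Under the hypotheses of Corollary~\ref{exact}, suppose that $g+t+r\ge61$. Then the bound of Proposition~\ref{nofibre} exceeds $c(M)$. So every minimal one-vertex triangulation of $M$ has an edge isotopic to a regular fibre.

We have not tried to optimize the constant $55$, and it is used only in the last subsection. By Theorem~\ref{fibre}, Theorem~\ref{main} extends to any $M$ with hyperbolic base that has a minimal one-vertex triangulation with such an edge.
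\end{oss}

\end{document}
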